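# Finite convolution operators that commute with a differential operator of any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabovsky and Hovsepyan determined the finite convolution operators that commute with a second-order differential operator, for kernels that are analytic or have a simple pole at the origin. We remove both restrictions: we determine all nontrivial distribution kernels that commute with a nonscalar differential operator of any order. The list contains new infinite families, on which the least possible order is unbounded. For integrable kernels we also show that the commuting differential operators form a commutative algebra.

## 1. Introduction

Let $I=[-1,1]$, $\Omega=(-2,2)$ and $k\in\mathcal D'(\Omega)$. The operator
$$(Ku)(x)=\int_{-1}^1k(x-y)u(y)\,dy$$
maps $C^\infty(I)$ to $\mathcal D'(-1,1)$. Precisely, for $\phi\in C_c^\infty(-1,1)$,
$$\langle Ku,\phi\rangle=\int_Iu\,K^T\phi,\qquad (K^T\phi)(y)=\langle k,\phi(y+\cdot)\rangle .$$
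Let $\mathcal C(k)$ be the algebra of differential operators $L$ with coefficients in $C^\infty(I)$ such that $KLu=LKu$ for all $u\in C^\infty(I)$. As in [GH1], no boundary conditions are imposed on $u$. Let $\mathcal C_n(k)$ be the subspace of operators of order at most $n$.

Write $\mathcal E$ for the ring of exponential polynomials $f=\sum_\mu p_\mu(z)e^{\mu z}$. The *rank* of $f$ is
$$\operatorname{rk}f=\sum_{p_\mu\ne0}(\deg p_\mu+1).$$

We call $k$ *trivial* if it agrees with a single element of $\mathcal E$ on a punctured neighbourhood of $0$. This is the local form of the exclusion in [GH1] of finite-rank kernels and of kernels vanishing near $0$. Such kernels are degenerate for this problem. For instance, if $Q(\partial)k=0$ on $(-1-\epsilon,1+\epsilon)$ and $\phi\in C_c^\infty(-\epsilon,\epsilon)$, then $L=Q(\partial)\phi\,Q(\partial)$ satisfies $KL=LK=0$, whatever $k$ is elsewhere.

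### Known results

Slepian and Pollak [SP] used a second-order operator commuting with the kernel $\sin(cz)/z$. Morrison [M1] classified the real even kernels that commute with a symmetric second-order operator; see also [G1, G2].

The most general classification I know is that of Grabovsky and Hovsepyan [GH1]. Suppose a nontrivial $k$ is smooth away from $0$, is analytic or has a simple pole at $0$, and commutes with a nonscalar operator of order at most two. They prove that
$$k(z)=e^{\tau z}\frac{\lambda}{\sinh(\lambda z/2)}\Big(\alpha_1\frac{\sinh\mu z}{\mu}+\alpha_2\cosh\mu z\Big),\tag{1}$$
with limits taken when $\lambda=0$ or $\mu=0$. In [GH2] they obtain, from a "sesquicommutation" relation, two further families of Hermitian kernels that commute with fourth-order operators:
$$\frac{\sin\mu z}{z}+\alpha e^{-i\mu z},\qquad
\frac{\sinh 2\mu_2\,\sinh(\mu_1z)\,e^{-i\pi z/4}+\sinh 2\mu_1\,\sinh(\mu_2z)\,e^{i\pi z/4}}{\mu_1\mu_2\sin(\pi z/2)}.\tag{2}$$

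Commuting operators of high order are constructed in [CY, CGYZ] for kernels built from bispectral functions. Those kernels are in general not of convolution type, and those results give sufficient conditions only.

### New results

Call a polynomial *alternating* if it has the form
$$S(w)=w^{l_0}-w^{l_1}+w^{l_2}-\dots+w^{l_{2s}},\qquad 0\le l_0<\dots<l_{2s},\quad s\ge0 .$$
For $\lambda\neq0$ put
$$\sigma=\sigma(\lambda)=\begin{cases}4,&\lambda\in\pi i\mathbb Z,\\2,&\text{otherwise.}\end{cases}$$
Let $\Lambda(k)=\{t\in\mathbb C:(e^{tz}-1)k\in\mathcal E\}$. We call $\lambda$ *primitive* if $\Lambda(k)=\lambda\mathbb Z$.

**Theorem 1.** *Let $k\in\mathcal D'(\Omega)$ be nontrivial. Then $K$ commutes with a nonscalar differential operator if and only if one of the following identities holds in $\mathcal D'(\Omega)$.*

- **(R1)** $zk=\alpha e^{\mu z}+zE$, *with $\alpha\ne0$ and $E\in\mathcal E$.*
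- **(R2)** $zk=p_1(z)e^{\mu_1z}+p_2(z)e^{\mu_2z}$, *with $\mu_1\ne\mu_2$ and polynomials $p_i$ such that $p_1(0)p_2(0)\neq0$.*
- **(T1)** $(1-e^{\lambda z})k=\sum_i r_i(z)e^{\mu_iz}+(1-e^{\lambda z})E$, *with $1\le N<\sigma$ and $E\in\mathcal E$.*
- **(T2)** $(1-e^{\lambda z})k=\sum_i r_i(z)e^{\mu_iz}S_i(e^{\lambda z})$, *with $N=\sigma$ and alternating $S_i$.*

*In* (T1) *and* (T2), *$\lambda\ne0$, the $\mu_i$ are pairwise incongruent modulo $\lambda\mathbb Z$, the $r_i$ are nonzero polynomials, and $N=\sum_i\operatorname{rk}r_i$. In the "only if" direction, $\lambda$ can be taken primitive.*

Thus $k$ is the principal value of a meromorphic function, plus arbitrary point masses at the zeros in $\Omega$ of $z$ or of $1-e^{\lambda z}$.

**Theorem 2.** *Let $k$ be a kernel in this list, with $\lambda$ primitive in cases* (T1) *and* (T2).

1. *The coefficients of every $L\in\mathcal C(k)$ are polynomials in cases* (R1), (R2), *and Laurent polynomials in $e^{\lambda x}$ in cases* (T1), (T2).

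2. *In cases* (R1) *and* (T1), *$\dim\mathcal C_n(k)\ge cn^2$ for some $c>0$.*

3. *In case* (R2) *put*
$$\sigma=2,\qquad a=x^2-1,\qquad\gamma=(\deg p_1)^2+(\deg p_2)^2.$$
*In case* (T2) *put*
$$a=\cosh\lambda x-\cosh\lambda,\qquad\gamma=\sum_{j\ge1}\big(\operatorname{rk}[(1-e^{j\lambda z})k]-\sigma j\big);$$
*the terms of this sum are nonnegative and almost all zero. In both cases $\mathcal C(k)$ is commutative. Each nonzero element has order $\sigma m$ for some $m\ge0$, and leading coefficient proportional to $a^m$. Every $m\geq 0$ occurs, with at most $\gamma$ exceptions.*

4. *In case* (R2), *every nonscalar element has order at least $2+2\max_i\deg p_i$. In case* (T2) *with $S_1=1-w+w^h$, $h\ge2$, every nonscalar element has order at least $\sigma h$.*

So in cases (R2) and (T2) there is a nonscalar commuting operator of order at most $\sigma(\gamma+1)$. By part 4, no classification with a fixed bound on the order contains Theorem 1.

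**Corollary 3.** *A nontrivial $k\in L^1(\Omega)$ commutes with a nonscalar differential operator if and only if it has one of the following forms. Here $\alpha\neq0$ and $S,S_1,S_2$ are alternating.*

**(A)** *With $\mu\ne\nu$ and arbitrary polynomials $p,q$,*
$$k=\alpha\frac{e^{\mu z}-e^{\nu z}}z+p(z)e^{\mu z}+q(z)e^{\nu z}.$$

**(B)** *With $2\pi i/\lambda\notin[-2,2]$ and $\mu-\nu\notin\lambda\mathbb Z$,*
$$k=\alpha\frac{e^{\mu z}S_1(e^{\lambda z})-e^{\nu z}S_2(e^{\lambda z})}{1-e^{\lambda z}}\qquad\text{or}\qquad k=\alpha\frac{ze^{\mu z}S(e^{\lambda z})}{1-e^{\lambda z}}.$$

**(C)** *$k=F/(1-e^{\pi iz})$, where $F$ is a right-hand side of* (T2) *with $\lambda=\pi i$, $N=4$ and $F(-2)=F(0)=F(2)=0$.*

*For all these kernels $\mathcal C(k)$ is commutative.*

The first family in (2) is a special case of (A), and the second is a special case of (C).

The existence proofs count dimensions in a space of symmetric operators whose boundary form vanishes. I take this strategy from Casper and Yakimov [CY], who developed a programme of Grünbaum and Yakimov, and the use of a reflection from [CGYZ]. The proofs below do not depend on the results of these papers.

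We repeatedly use two standard facts about a polynomial $P\neq0$ and a distribution $f$ on an interval. If $P(\partial)f\in\mathcal E$, then $f\in\mathcal E$. If $f=\sum p_\mu e^{\mu z}$, then $P(\partial)f=0$ exactly when $P$ is divisible by $\prod_\mu(\xi-\mu)^{\operatorname{rk}p_\mu}$, which has degree $\operatorname{rk}f$.

## 2. The interior and boundary conditions

Write
$$L=\sum_{j=0}^na_j\partial^j=\sum_{j=0}^n\partial^j\circ b_j,\qquad L^T=\sum_{j=0}^nb_j(-\partial)^j.$$
The Lagrange form
$$B_L(u,v)=\sum_j\sum_{0\le i<j}(-1)^i(b_ju)^{(j-1-i)}v^{(i)}$$
satisfies $B_L(u,v)'=vLu-uL^Tv$. Consider the conditions
$$\sum_j\partial_z^j\big[(b_j(y+z)-b_j(y))k(z)\big]=0\quad\text{in }\mathcal D'(-1-y,1-y),\text{ for every }y\in I,\tag{Int}$$
$$B_L(u,v)(\pm1)=0\quad\text{for all }u,v\in C^\infty(I).\tag{Bd}$$

**Lemma 4.**

(a) *Conditions* (Int) *and* (Bd) *together imply $L\in\mathcal C(k)$.*

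(b) *Every $L\in\mathcal C(k)$ satisfies* (Int). *It also satisfies* (Bd) *if neither $k|_{(-2,0)}$ nor $k|_{(0,2)}$ is an exponential polynomial.*

(c) *If $k$ is nontrivial, every constant-coefficient element of $\mathcal C(k)$ is scalar.*

*Proof.* Commutation means $\int_I(Lu)K^T\phi=\int_Iu\,K^TL^T\phi$ for all $u,\phi$. Take $u$ first compactly supported, and then supported near one endpoint. This shows that commutation is equivalent to
$$L^TK^T\phi=K^TL^T\phi\ \text{ on }I,\qquad B_L(u,K^T\phi)(\pm1)=0\qquad\text{for all }u,\phi.\tag{3}$$
The first identity at the point $y$ is (Int) tested against $\phi(y+\cdot)$. This gives (a) and the first claim of (b).

Next,
$$(K^T\phi)^{(j)}(1)=(-1)^j\langle k^{(j)},\phi(1+\cdot)\rangle,$$
and $\phi(1+\cdot)$ ranges over $C_c^\infty(-2,0)$. If $k|_{(-2,0)}\notin\mathcal E$, these functionals of $\phi$ are linearly independent. Then $K^T\phi$ has an arbitrary finite jet at $1$, and (3) gives (Bd) there. The endpoint $-1$ is treated in the same way.

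For (c), let $L$ have constant coefficients and order $n\ge1$. Taking $u=(x\mp1)^{n-1}$ in (3) gives $K^T\phi(\pm1)=0$ for all $\phi$. So $k$ vanishes off the origin and is trivial. ∎

## 3. Reduction to two types of kernel

For a smooth function $f$, let $W_r=\det(f^{(i+j)})_{0\le i,j<r}$. This is the Wronskian of $f,f',\dots,f^{(r-1)}$.

**Lemma 5.** *If $W_{n+1}\equiv0$ on an open interval $J$, then $f|_J\in\mathcal E$.*

*Proof.* Assume $f\not\equiv0$, and choose $r\geq1$ with $W_r\not\equiv0$ and $W_{r+1}\equiv0$. Let $J'$ be a component of $\{W_r\ne0\}$. On $J'$ the Wronskian equation $\operatorname{Wr}(f,\dots,f^{(r-1)},v)=0$ is a nonsingular ODE for $v$, with fundamental system $f,\dots,f^{(r-1)}$. It is solved by $v=f^{(r)}$. Hence $f^{(r)}=\sum_{i<r}c_if^{(i)}$ on $J'$, with constants $c_i$.

It follows that $W_r'=c_{r-1}W_r$ on $J'$. So $W_r$ cannot tend to zero at an endpoint of $J'$ lying in $J$, and therefore $J'=J$. ∎

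**Proposition 6.** *If $k$ is nontrivial and $L$ satisfies* (Int), *then the coefficients of $L$ are exponential polynomials.*

*Proof.* We may assume that some $b_j$ is nonconstant. Let $r$ be the largest such index, and choose $y_0\in(-1,1)$ with $b_r'(y_0)\ne0$. Write $b_j(y_0+z)-b_j(y_0)=z\beta_j(z)$ with $\beta_j$ smooth. By (Int), the distribution $G=zk$ satisfies
$$\sum_{j\le r}\partial^j(\beta_jG)=0,\qquad\beta_r(0)\ne0.$$
This ODE is nonsingular near $0$. So $G$ is smooth near $0$, and $k$ is smooth on a punctured neighbourhood of $0$.

Form $W_{n+1}$ for $f=k$. There are arbitrarily small $z_0\ne0$ with $W_{n+1}(z_0)\ne0$. Otherwise, by Lemma 5, $k$ would equal exponential polynomials $E_\pm$ on the two sides of $0$. Since $G$ is smooth, $zE_+$ and $zE_-$ would have the same Taylor series. Then $E_+=E_-$, and $k$ would be trivial.

Near such a $z_0$, condition (Int) reads
$$\sum_ja_j(y+z)k^{(j)}(z)=\sum_jb_j(y)k^{(j)}(z).$$
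Apply the monic differential operator in $z$ of order $n+1$ that annihilates $k,\dots,k^{(n)}$. With $x=y+z$ we obtain
$$\sum_{j=0}^na_j^{(n+1)}(x)\,k^{(j)}(z)+\sum_{i,j=0}^na_j^{(i)}(x)\,q_{ij}(z)=0$$
for some smooth functions $q_{ij}$.

Now fix $x$, differentiate $0,1,\dots,n$ times in $z$, and set $z=z_0$. Since $W_{n+1}(z_0)\neq0$, the vector $\mathbf a=(a_0,\dots,a_n)$ satisfies a system
$$\mathbf a^{(n+1)}=\sum_{i\le n}C_i\,\mathbf a^{(i)}\qquad\text{on }|x|<1-|z_0|,$$
with constant matrices $C_i$. So the $a_j$ are exponential polynomials on this interval. Letting $z_0\to0$ finishes the proof. ∎

Say that $k$ has *rational type* if $zk\in\mathcal E$, and *trigonometric type* if $\Lambda(k)\neq\{0\}$.

**Proposition 7.** *Let $k$ be nontrivial and $\mathcal C(k)\ne\mathbb C$. Then $k$ has exactly one of the two types, and every $L\in\mathcal C(k)$ satisfies* (Bd). *Moreover:*

(a) *In rational type, $L=\sum_{i=0}^dP_i(\partial)x^i$ with polynomials $P_i$, and $P_d(\partial)(zk)=0$ if $d\ge1$.*

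(b) *In trigonometric type, $L=\sum_{t\in\Lambda(k)}P_t(\partial)e^{tx}$, a finite sum with polynomials $P_t$. For any operator of this form,* (Int) *is equivalent to*
$$P_t(\partial)[(e^{tz}-1)k]=0\quad\text{for all }t.\tag{4}$$

*Proof.* Suppose that both $G=zk$ and $F=(e^{tz}-1)k$ lie in $\mathcal E$, with $t\ne0$. Then $(e^{tz}-1)G=zF$. The ring $\mathcal E/z\mathcal E$ is isomorphic to the ring of exponential sums with constant coefficients, which is a domain. Hence $G\in z\mathcal E$, and $k$ is trivial. So the two types are exclusive.

Let $L\in\mathcal C(k)$. By Proposition 6, $L=\sum_{t,i}P_{t,i}(\partial)x^ie^{tx}$, and (Int) becomes
$$\sum_{t,i}e^{ty}P_{t,i}(\partial_z)\big[((y+z)^ie^{tz}-y^i)k\big]=0.$$
Each point of $\Omega$ has a neighbourhood on which this holds for an interval of values of $y$. Therefore the coefficient of each $y^ie^{ty}$ vanishes on all of $\Omega$.

For a given $t$ occurring in $L$, let $d$ be maximal with $P_{t,d}\ne0$. The two top coefficients give
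$$P_{t,d}(\partial)[(e^{tz}-1)k]=0,$$
$$d\,P_{t,d}(\partial)[ze^{tz}k]+P_{t,d-1}(\partial)[(e^{tz}-1)k]=0\qquad(d\ge1).$$
The first equation gives $t\in\Lambda(k)$. If $d\ge1$, the second then gives $zk\in\mathcal E$. A nonscalar $L$ has nonconstant coefficients by Lemma 4(c), so one of the two types occurs. Statements (a) and (b) follow.

In either type, $k$ agrees outside a finite set with a function $\kappa$ that is meromorphic on $\mathbb C$. Since $k$ is nontrivial, $\kappa\notin\mathcal E$. By analytic continuation, $k$ is not an exponential polynomial on any interval. Lemma 4(b) now gives (Bd). ∎

If $L$ is nonscalar of order at most two, Proposition 7 shows that $zk$, or $(e^{tz}-1)k$ for some $t\ne0$, has rank at most two. This recovers formula (1).

## 4. Counting boundary conditions

From now on all operators have entire coefficients. Let $Ju(x)=u(-x)$ and $L^\dagger=JL^TJ$. The map $\dagger$ reverses products, fixes $\partial$, and sends $f(x)$ to $f(-x)$.

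**Lemma 8.**

(a) *If $L$ has order $n$ and satisfies* (Bd), *then $a_n$ vanishes to order at least $\lceil n/2\rceil$ at $\pm1$.*

(b) *On operators with $L^\dagger=L$ and order at most $2m$,* (Bd) *amounts to at most $m(m+1)$ linear conditions.*

(c) *On operators with $L^\dagger=L$, order at most $4m$ and $2$-periodic coefficients,* (Bd) *amounts to at most $2m(m+1)$ linear conditions.*

*Proof.* Put $t=x-1$ and $\theta=t\partial$. Let $\mathcal R$ be the algebra generated by $\theta$ and the entire functions. Taylor expansion of the coefficients, together with $t^i\partial^i=\theta(\theta-1)\cdots(\theta-i+1)$, gives a unique decomposition
$$L=\sum_{j=1}^ng_j(\theta)\partial^j+R,\qquad R\in\mathcal R,\quad\deg g_j\le n-j.\tag{5}$$
The coefficient of $\theta^{n-j}$ in $g_j$ is the Taylor coefficient of $t^{n-j}$ in $a_n$.

Let $H$ be the Heaviside function of $t$. Integration by parts shows that $B_L$ vanishes at $t=0$ if and only if $L(Hu)=HLu$ for all smooth $u$. Elements of $\mathcal R$ have this property, and $\theta\delta^{(i)}=-(i+1)\delta^{(i)}$. Hence
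$$L(Hu)-HLu=\sum_{j=1}^n\sum_{i=0}^{j-1}g_j(-i-1)\,u^{(j-1-i)}\big|_{t=0}\,\delta^{(i)}.$$
So $B_L$ vanishes at $x=1$ exactly when
$$g_j(-1)=\dots=g_j(-j)=0\qquad(1\le j\le n).\tag{6}$$
This forces $g_j=0$ for $j>n/2$, which gives (a) at $1$. The argument at $-1$ is the same.

Conditions (6) amount to $\sum_{j=1}^n\min(j,n+1-j)$ linear conditions. For $n=2m$ this sum is $m(m+1)$. Moreover, $B_L$ vanishes at $1$ if and only if $B_{L^\dagger}$ vanishes at $-1$. This proves (b).

In (c), periodicity shows that $L$ is also fixed by the anti-automorphism $t\mapsto-t$, $\partial\mapsto\partial$. This map preserves $\mathcal R$, and it sends $g_j(\theta)\partial^j$ to
$$\partial^jg_j(-\theta-1)=g_j(-\theta-j-1)\partial^j.$$
So $g_j$ is even about the point $-(j+1)/2$. Such polynomials of degree at most $n-j$ form a space of dimension $\lceil(n+1-j)/2\rceil$. The points $-1,\dots,-j$ are symmetric about the same point, so (6) imposes at most $\lceil j/2\rceil$ conditions on $g_j$. For $n=4m$ the total is at most
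$$\sum_{j=1}^{4m}\Big\lceil\tfrac12\min(j,4m+1-j)\Big\rceil=2\sum_{j=1}^{2m}\lceil j/2\rceil=2m(m+1).\qquad∎$$

## 5. Trigonometric type

Let $k$ be nontrivial and $0\ne\lambda\in\Lambda(k)$. Put $w=e^{\lambda z}$. Grouping exponents modulo $\lambda\mathbb Z$, write
$$F=(1-w)k=\sum_i\sum_{l=0}^hf_{il}(z)e^{\mu_iz}w^l,$$
with polynomials $f_{il}$ and pairwise incongruent $\mu_i$. Define
$$c_{il}=\sum_{l'\le l}f_{il'},\qquad r_i=c_{ih},\qquad N=\sum_i\operatorname{rk}r_i,\qquad N_j=\operatorname{rk}[(1-w^j)k].$$
Thus $c_{il}=0$ for $l<0$ and $c_{il}=r_i$ for $l\ge h$. For the moment some $r_i$ may be zero.

Division by $1-w$ gives
$$F=\sum_ir_ie^{\mu_iz}+(1-w)E,\qquad E\in\mathcal E.\tag{7}$$
Since $k$ is nontrivial, $N\ge1$.

Put $\omega=2\pi i/\lambda$. The numbers $e^{\mu_i\omega}$ are distinct and nonzero. Hence
$$F(l\omega)=\sum_ir_i(l\omega)(e^{\mu_i\omega})^l\qquad(l\in\mathbb Z)$$
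is a nonzero solution of a linear recurrence of order $N$ that can be run in both directions. Consequently,
$$F(l\omega)\text{ does not vanish at }N\text{ consecutive integers }l.\tag{8}$$

In particular, $\kappa=F/(1-w)$ has infinitely many poles. Let $z_*\ne0$ be one of them. For $t\in\Lambda(k)$ the function $(e^{tz}-1)\kappa$ is entire, so $e^{tz_*}=1$. Also $\Lambda(k)$ is a group, because
$$e^{(t-s)z}-1=e^{-sz}\big((e^{tz}-1)-(e^{sz}-1)\big).$$
So $\Lambda(k)$ is cyclic, and a primitive $\lambda$ exists.

**Lemma 9.** *For $j,m\geq 1$ we have $N_j\ge jN$ and $N_{jm}\le jN_m$. There is an integer $\Delta\ge0$ with $N_j=jN+\Delta$ for all $j\ge \max(h,1)$. Moreover, $\Delta=0$ if and only if $F=\sum_ir_ie^{\mu_iz}S_i(w)$ with alternating $S_i$.*

*Proof.* Multiplying $F$ by $1+w+\dots+w^{j-1}$ gives
$$N_j=\sum_i\sum_{l\in\mathbb Z}\operatorname{rk}(c_{il}-c_{i,l-j}).\tag{9}$$
As $l$ runs over one residue class modulo $j$, the differences $c_{il}-c_{i,l-j}$ sum to $r_i$. So one of them has rank at least $\operatorname{rk}r_i$. This gives $N_j\ge jN$.

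The inequality $N_{jm}\le jN_m$ follows from $1-w^{jm}=\sum_{s=0}^{j-1}w^{sm}(1-w^m)$ and the subadditivity of rank.

For $j\ge h$, formula (9) gives $N_j=jN+\Delta$ with
$$\Delta=\sum_i\sum_{0\le l<h}\big(\operatorname{rk}c_{il}+\operatorname{rk}(r_i-c_{il})-\operatorname{rk}r_i\big).$$
For polynomials, $\operatorname{rk}r\le\max(\operatorname{rk}c,\operatorname{rk}(r-c))$. So each term is nonnegative, and it vanishes exactly when $c_{il}\in\{0,r_i\}$. Finally, a polynomial is alternating exactly when the partial sums of its coefficients lie in $\{0,1\}$ and end at $1$. ∎

### Necessity

Take $\lambda$ primitive, and let $L\in\mathcal C(k)$ be nonscalar of order $n$. By Proposition 7 and Lemma 4(c),
$$L=\sum_{|j|\le m}P_j(\partial)e^{j\lambda x},\qquad m\ge1,\quad (P_m,P_{-m})\ne(0,0).$$
Equation (4) gives $n\ge N_m$.

The leading coefficient of $L$ is $a_n=e^{-m\lambda x}A(e^{\lambda x})$, where $A\neq0$ is a polynomial of degree at most $2m$. By Lemma 8(a), $A$ vanishes to order at least $n/2$ at $e^\lambda$ and at $e^{-\lambda}$. These two points are distinct unless $\lambda\in\pi i\mathbb Z$. Hence
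$$mN\le N_m\le n\le\sigma m.\tag{10}$$

If $N<\sigma$, then (7) is (T1). If $N=\sigma$, then (10) consists of equalities. For large $j$, Lemma 9 gives
$$jm\sigma+\Delta=N_{jm}\le jN_m=jm\sigma.$$
So $\Delta=0$, which is (T2).

In case (T2) we have also found that $n=\sigma m$, and we have found $2m$ roots of $A$, counted with multiplicity. Therefore
$$a_n=\text{const}\cdot(\cosh\lambda x-\cosh\lambda)^m.$$

Suppose in addition that $S_1=1-w+w^{h'}$ and $1\le m<h'$. Then $c_{1,0}-c_{1,-m}=r_1$ and $c_{1,m}-c_{1,0}=-r_1$. One residue class thus contributes at least $2\operatorname{rk}r_1$ to (9), so $N_m>mN$. This contradicts (10), and proves Theorem 2(4) for (T2).

### Sufficiency

Here $\lambda$ need not be primitive. Consider the operators
$$L=Q_0(\partial)+\sum_{j=1}^m\Big(e^{j\lambda x/2}Q_j(\partial)e^{j\lambda x/2}+e^{-j\lambda x/2}Q_j(\partial)e^{-j\lambda x/2}\Big),\qquad\deg Q_j\le\sigma m.$$
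They satisfy $L^\dagger=L$. Since
$$e^{tx/2}Q(\partial)e^{tx/2}=Q(\partial-t/2)e^{tx},$$
they form a space of dimension $(m+1)(\sigma m+1)$, and their coefficients are $2$-periodic when $\sigma=4$.

By (4), condition (Int) holds provided that
$$Q_j(\partial)[\sinh(j\lambda z/2)\,k]=0\qquad(1\le j\le m).$$
These are at most $\sum_{j=1}^mN_j$ linear conditions. By Lemma 8(b) and (c), condition (Bd) adds at most $\sigma m(m+1)/2$ more. Lemma 4(a) therefore gives
$$\dim\mathcal C_{\sigma m}(k)\ge m+1+\sum_{j=1}^m(\sigma j-N_j).\tag{11}$$

By Lemma 9, the right side is $(\sigma-N)m^2/2+O(m)$ in case (T1). In case (T2), $\gamma=\sum_j(N_j-\sigma j)$ is a finite sum of nonnegative terms, and the right side is at least $m+1-\gamma$. In both cases $\mathcal C(k)\ne\mathbb C$.

## 6. Rational type

Let $zk=G=\sum_\mu p_\mu e^{\mu z}$ and $\kappa=G/z$. For $L=\sum_{i=0}^dP_i(\partial)x^i$ with $P_d\ne0$, call $d$ the *$x$-degree* of $L$. For a meromorphic function $f$ define
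$$[L,f]=(L_x-L_y^T)f(x-y)=\sum_iP_i(\partial_x)\big[(x^i-y^i)f(x-y)\big].$$
Since $x-y$ divides $x^i-y^i$, condition (Int) is equivalent to $[L,\kappa]=0$.

The operators with polynomial coefficients and $[L,f]=0$ form an algebra $\mathcal A(f)$ that contains $\partial$. Indeed, if $L,M\in\mathcal A(f)$, then on $f(x-y)$ we have
$$L_xM_x=L_xM_y^T=M_y^TL_x=M_y^TL_y^T=(LM)_y^T.$$

Put $L_\mu=\sum_iP_i(\partial+\mu)x^i$. Then
$$[L,\kappa]=\sum_\mu e^{\mu(x-y)}[L_\mu,p_\mu/z],$$
and each bracket on the right is a polynomial in $x,y$. So $[L,\kappa]=0$ if and only if each of these brackets vanishes. The map $L\mapsto L_\mu$ preserves the $x$-degree and commutes with $\dagger$.

In the next two lemmas, $p$ is a polynomial of degree $D$ with $p(0)\ne0$. We write $p/z=p(0)/z+\tilde p$, so that $\partial^D\tilde p=0$.

**Lemma 10.** *If $L\in\mathcal A(p/z)$ has $x$-degree $d$, then $P_d$ vanishes at $0$ to order at least $d/2$.*

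*Proof.* First let $p=1$. Give $\partial^bx^a$ the weight $a-b$, and let $L^{[j]}$ be the part of $L$ of weight $j$. The bracket $[L^{[j]},1/z]$ is homogeneous of degree $j-1$, so each such bracket vanishes.

For $j\ge1$ we can write $L^{[j]}=g_j(\theta)x^j$, where now $\theta=x\partial$ and $\deg g_j\le d-j$. Since $\theta\in\mathcal A(1/z)$,
$$0=[L^{[j]},1/z]=g_j(\theta_x)\frac{x^j-y^j}{x-y}=\sum_{i=0}^{j-1}g_j(i)x^iy^{j-1-i}.$$
So $g_j$ has $j$ roots, and $L^{[j]}=0$ for $j>d/2$. Every term $\partial^bx^d$ of $L$ therefore has $b\ge d/2$.

For general $p$ and $s\ge1$, put $M=\partial^DL^s\partial^D\in\mathcal A(p/z)$. Both $M_x$ and $M_y^T$ annihilate $\tilde p(x-y)$, so $M\in\mathcal A(1/z)$. The $x$-degree of $M$ is $sd$, with top polynomial $\xi^{2D}P_d(\xi)^s$. By the first case,
$$2D+s\operatorname{ord}_0P_d\ge sd/2.$$
Divide by $s$ and let $s\to\infty$. ∎

**Lemma 11.** *On operators with $L^\dagger=L$ and $x$-degree at most $2m$, the linear map $L\mapsto[L,p/z]$ has rank at most $m(m+1)/2+D^2$.*

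*Proof.* Put $f=p/z$ and
$$\Phi=(x^{2m}-y^{2m})f(x-y)=p(0)\frac{x^{2m}-y^{2m}}{x-y}+(x^{2m}-y^{2m})\tilde p(x-y)=\Phi_1+\Phi_2.$$
Here $\deg\Phi_1=2m-1$ and $\deg\Phi_2\le2m+D-1$.

For $i\le 2m$, the polynomial $(x^i-y^i)f(x-y)$ is a constant multiple of $(\partial_x+\partial_y)^{2m-i}\Phi$. Hence $[L,f]=R(\partial_x,\partial_y)\Phi$ for some polynomial $R$.

Let $\iota$ be the substitution $(x,y)\mapsto(-y,-x)$. It fixes $x-y$ and changes the sign of $x+y$. We have $\iota\Phi=-\Phi$ and $\iota[L,f]=-[L^\dagger,f]$. So when $L^\dagger=L$, we may replace $R$ by its average under $\partial_x\leftrightarrow-\partial_y$. The invariant polynomials are generated by
$$U=\partial_x-\partial_y,\qquad V=\partial_x\partial_y.$$
Thus the image of the map lies in the span of the $\iota$-odd polynomials $U^aV^b\Phi$. Sort these by $l=a+2b$.

- There are $\sum_{l=0}^{m-1}(\lfloor l/2\rfloor+1)$ pairs $(a,b)$ with $l<m$.
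- There are at most $D^2$ pairs with $m\le l<m+D$ and $b<D$.
- Every other pair has $l\ge m$, and either $l\ge m+D$ or $b\ge D$. Since $V^D\Phi_2=0$, the polynomial $U^aV^b\Phi$ then has degree less than $m$. The $\iota$-odd polynomials of degree less than $m$ form a space of dimension $\sum_{l=0}^{m-1}\lceil l/2\rceil$.

The three counts add up to $\sum_{l=0}^{m-1}(l+1)+D^2=m(m+1)/2+D^2$. ∎

### Necessity

Let $L\in\mathcal C(k)$ be nonscalar, of order $n$ and $x$-degree $d$. Then $d\ge1$ by Lemma 4(c).

Let $N$ be the number of $\mu$ with $p_\mu(0)\ne0$, and let $N'$ be the number of other $\mu$ with $p_\mu\ne0$. Since $k$ is nontrivial, $N\ge1$. By Proposition 7(a), $P_d$ vanishes at every $\mu$ with $p_\mu\neq0$. Lemmas 10 and 8(a) now give
$$N\lceil d/2\rceil+N'\le\deg P_d\le n\le2\lceil n/2\rceil\le\deg a_n\le d.\tag{12}$$

So either $N=1$, which is (R1), or $N=2$ and $N'=0$, which is (R2).

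In case (R2), all the inequalities in (12) are equalities. Thus $n=d=2m$ for some $m$, and
$$a_n=\text{const}\cdot(x^2-1)^m,\qquad P_d=\text{const}\cdot(\xi-\mu_1)^m(\xi-\mu_2)^m.$$
Since $P_d(\partial)G=0$, we get $m>\deg p_i$ for $i=1,2$. This proves Theorem 2(4) for (R2).

### Sufficiency

The operators $x^a\partial^bx^a$ with $0\le a\le m$ and $0\le b\le2m$ are linearly independent and fixed by $\dagger$. By Lemma 8(b), condition (Bd) holds on a subspace of their span of dimension at least
$$(m+1)(2m+1)-m(m+1)=(m+1)^2.$$

In case (R2), apply Lemma 11 to $L_{\mu_1}$ and $L_{\mu_2}$. With Lemma 4(a), this gives
$$\dim\mathcal C_{2m}(k)\ge(m+1)^2-m(m+1)-\gamma=m+1-\gamma.\tag{13}$$

In case (R1), impose both $[L_\mu,1/z]=0$ and $[L,E]=0$. The second bracket lies in the span of the functions $x^iE^{(j)}(x-y)$ and $y^iE^{(j)}(x-y)$ with $i\le2m$. Hence
$$\dim\mathcal C_{2m}(k)\ge(m+1)^2-\tfrac12m(m+1)-2(2m+1)\operatorname{rk}E=\tfrac12m^2+O(m).$$

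In both cases $\mathcal C(k)\neq\mathbb C$. Together with Proposition 7 and Section 5, this proves Theorem 1. ∎

## 7. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Parts 1, 2 and 4 were proved above. So were the statements in part 3 about the order and the leading coefficient.

In cases (R2) and (T2), two elements of $\mathcal C=\mathcal C(k)$ of the same order have proportional leading coefficients. So $\dim\mathcal C_{\sigma m}(k)$ is the number of $m'\le m$ for which the order $\sigma m'$ occurs. By (11) and (13), at most $\gamma$ values are missing.

It remains to prove commutativity. The algebra $\mathcal C$ is an infinite-dimensional domain, on which order is additive. For $A\ne0$, the right ideal $A\mathcal C$ contains elements of every sufficiently large order divisible by $\sigma$, so it has finite codimension. Any two nonzero right ideals therefore intersect nontrivially.

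By Ore's theorem, $\mathcal C$ has a division ring of fractions $\mathcal F=\{AB^{-1}\}$. The order extends to $\mathcal F$, and its negative is a valuation. Passing to a common denominator shows the following: if $X,Y\in\mathcal F$ are nonzero and have the same order, then $X-cY$ has smaller order for some $c\in\mathbb C$.

Choose $T\in\mathcal F$ of order $\sigma$. By repeated subtraction, each $X\in\mathcal F$ is a Laurent polynomial in $T$ with complex coefficients, plus a remainder of arbitrarily negative order. Laurent polynomials in $T$ commute with each other. Hence every commutator $XY-YX$ has arbitrarily negative order, and so is zero. ∎

*Proof of Corollary 3.* An integrable kernel in Theorem 1 equals its meromorphic function $\kappa$ almost everywhere, and $\kappa$ has no pole in $[-2,2]$. This excludes (R1). In (R2) it means $p_1(0)+p_2(0)=0$, which is (A).

In cases (T1) and (T2), take $\lambda$ primitive, and use the notation of Section 5. We need $F(l\omega)=0$ whenever $l\omega\in[-2,2]$. Since $F(0)=0$, statement (8) gives $N\ge2$.

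Suppose $\omega\notin[-2,2]$. Then $\sigma=2$, so $N=2$ and we are in case (T2). Either there are two constants $r_1,r_2$, or there is one polynomial $r_1$ of degree one. Since $S_i(1)=1$, the condition $F(0)=0$ gives the two forms in (B).

Suppose $\omega\in[-2,2]$. Then $F(l\omega)=0$ for $l=0,\pm1$, so $N\ge4$ by (8). Thus $N=\sigma=4$ and $\lambda\in\pi i\mathbb Z$. If $|\lambda|\ge2\pi$, there would be five consecutive zeros, contradicting (8). So $\lambda=\pm\pi i$. Either generator of $\Lambda(k)$ may be used in Section 5, and choosing $\pi i$ gives (C).

Conversely, the kernels (A), (B), (C) are analytic on $[-2,2]$ and are covered by Theorem 1. We have just seen that, with $\lambda$ primitive, integrable kernels fall only under (R2) or (T2). So Theorem 2(3) gives commutativity. ∎

## 8. Consequences and examples

**Eigenfunctions.** For the kernels of Corollary 3, $K$ is compact on $L^2(I)$ and maps it into $C^\infty(I)$. Each eigenspace with nonzero eigenvalue is therefore finite-dimensional and invariant under $\mathcal C(k)$. If $K$ is self-adjoint, (Bd) shows that $\mathcal C(k)$ is closed under formal adjoints, so it contains a nonscalar symmetric operator. Each of these eigenspaces then has a basis of eigenfunctions of that one differential operator.

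**Kernels with no commuting operator.** Let $\Sigma$ be a finite union of at least two disjoint compact intervals of positive length, and let
$$k(z)=\int_\Sigma e^{i\xi z}\,d\xi.$$
This includes the band-pass kernel studied in [M2]. It is nontrivial, since no nonzero exponential polynomial tends to zero at both $\pm\infty$. It is entire, whereas the kernels (B) and (C) have infinitely many poles. It is not of the form (A), because $zk$ has at least four exponents. Hence *a multiband time-frequency limiting operator commutes with no nonscalar differential operator of any order.*

The same conclusion holds for $e^{-z^2}$, $(1+z^2)^{-1}$ and $(\sin z/z)^2$, which have finitely many poles and satisfy $zk\to0$ at $\pm\infty$. It also holds for $\log|z|$ and for $|z|^{-s}$ with $0<s<1$, which are not analytic at $0$. For earlier negative results on particular kernels, see [G1].

**Point masses at the band edges.** Let $c,M\ne0$ and
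$$k=\frac{\sin cz}z+M\cos cz.$$
This is the Fourier transform of a uniform weight on $[-c,c]$ with equal masses at $\pm c$, the type of weight behind Krall's Legendre-type polynomials. Put
$$L_0=\partial(x^2-1)\partial+c^2x^2,\qquad L_1=L_0^2-2(1+c^2)L_0+8c^2x^2.$$
Both operators equal their transposes and satisfy (Bd). Direct computation gives $L_1e^{\pm icx}=(2c^2-c^4)e^{\pm icx}$, and
$$[L_0,\tfrac{\sin cz}z]=0,\qquad[L_0,\cos cz]=-2c(x+y)\sin c(x-y),$$
$$[L_1,\cos cz]=0,\qquad[L_1,\tfrac{\sin cz}z]=8c^2(x+y)\sin c(x-y).$$
Therefore $4cL_0+ML_1$ commutes with $K$. By Theorem 2(4), its order four is minimal.

**Four arbitrary exponents.** Let $P=\xi^4+\beta\xi^3+\cdots$ be any monic quartic. Suppose that $P(\partial)[\sin(\pi z/2)\,k]=0$. Then $K$ commutes with
$$L=\cos\frac{\pi x}2\;P(\partial)\,\cos\frac{\pi x}2+\frac{\pi^2}4\big(2\partial^2+\beta\partial\big).$$
Indeed, (Int) follows from (4). The coefficients of $L$ are $2$-periodic, and the only terms of (5) outside $\mathcal R$ are given by
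$$g_2=\tfrac{\pi^2}4(\theta+1)(\theta+2),\qquad g_1=\tfrac{\pi^2}4\beta(\theta+1)^2.$$
These satisfy (6), so (Bd) holds.

For example, take any $\mu_1,\dots,\mu_4$ for which the numbers $\zeta_i=e^{2\mu_i}$ are distinct, and let $P=\prod_i(\xi-\mu_i)$. Then the operator above commutes with the kernel
$$k(z)=\frac1{\sin(\pi z/2)}\sum_{i=1}^4\frac{\zeta_i\,e^{\mu_iz}}{\prod_{j\ne i}(\zeta_i-\zeta_j)}.$$
This kernel is analytic on $[-2,2]$, because the sum vanishes at $z=0,\pm2$.
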